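\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Infinitely many homoclinic solutions for autonomous second-order Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \noindent\textbf{Abstract:}
We count the homoclinic orbits of an autonomous system $\ddot u+W'(u)=0$ up to translation and reversal of time. For Strong-Force potentials on $\R^N\setminus\{q\}$, $N\ge3$, there are infinitely many if their directions at the origin form acute angles. There are also infinitely many for a $C^2$-generic potential whose smallest exponent at the origin is multiple. On a closed surface there are infinitely many unless two of these directions are orthogonal, hence for a $C^\infty$-generic potential. This criterion extends to potentials on $\R^N\setminus\{q\}$ with a steep ridge along a closed surface.\\[0.15cm]
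\noindent\textbf{R\'esum\'e:}
Nous obtenons une infinit\'e d'orbites homoclines g\'eom\'etriquement distinctes pour des syst\`emes autonomes du second ordre, singuliers dans $\R^N$ ou d\'efinis sur une surface ferm\'ee, sous des conditions explicites ou g\'en\'eriques.}

\section*{Introduction}
Periodically forced Hamiltonian systems tend to have infinitely many homoclinic solutions, because distant copies of one solution can be glued together. For an autonomous system whose equilibrium has real exponents this gluing usually fails, and much less is known. This paper is about the autonomous system
\[
\ddot u+W'(u)=0,\qquad -\infty<t<\infty, \tag{HS}
\]
in $\R^N$, $N\ge3$, and about its counterpart on closed surfaces. A \emph{homoclinic} is a nonconstant solution with $u(t),\dot u(t)\to0$ as $t\to\pm\infty$. Two homoclinics are \emph{geometrically distinct} if they are not related by a substitution $t\mapsto\pm t+t_0$. In $\R^N$ we use the hypotheses of Costa and Tehrani \cite{CT}:
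\begin{itemize}
\item[$(H_1)$] $W\in C^2(\R^N\setminus\{q\},\R)$, where $q\ne0$;
\item[$(H_2)$] $W(0)=0$, $W<0$ elsewhere, and $W''(0)$ is negative definite;
\item[$(H_3)$] $W\to-\infty$ at $q$, and near $q$ one has $W\le-|\nabla U|^2$ for a $C^1$ function $U$ with $|U(u)|\to\infty$ as $u\to q$;
\item[$(H_4)$] for large $|u|$ one has $W\le-|\nabla U_\infty|^2$ for a $C^1$ function $U_\infty$ with $|U_\infty(u)|\to\infty$ as $|u|\to\infty$.
\end{itemize}
Hypothesis $(H_3)$ is Gordon's Strong-Force condition \cite{G}.

Tanaka \cite{T} found one homoclinic of (HS), and Bessi \cite{Be} found $N-1$ under a pinching condition. For $N=2$, Caldiroli and Jeanjean \cite{CJ} and Caldiroli and Nolasco \cite{CN} gave conditions for infinitely many. They minimize in classes with prescribed winding number, which is not possible when $\R^N\setminus\{q\}$ is simply connected. Costa and Tehrani \cite{CT} proved that $\ddot u+a(t)W'(u)=0$, with $a$ positive and periodic, has infinitely many homoclinics modulo shifts by the period. For constant $a$, the translates of Tanaka's solution already satisfy that conclusion. So the autonomous question remained open.

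On a closed manifold, a homoclinic to the maximum of the potential exists by Bolotin \cite{Bo} and Benci and Giannoni \cite{BG}. On the $2$-torus, the minimizing homoclinics have been analysed by Aubry--Mather theory; see Yu \cite{Y} and the references there. Turaev and Shilnikov \cite{TS} and Bolotin and Rabinowitz \cite{BR} showed that suitable chains of homoclinics are shadowed at small \emph{nonzero} energies. At zero energy, a generic finite collection of homoclinics has no other homoclinic near it \cite{TS}. Holmes \cite{H} and Berti and Bolle \cite{BB} obtained infinitely many by starting from two nondegenerate ones which satisfy quantitative conditions.

To describe our results, put $\Lambda=(-W''(0))^{1/2}$. Let $\lambda$ be its smallest eigenvalue and $\mathcal E$ the corresponding eigenspace. If $W$ is $C^3$ near $0$, each homoclinic $\gamma$ has two \emph{ends}
\[
a^\pm(\gamma)=\lim_{t\to\pm\infty}e^{\lambda|t|}\gamma(t)\in\mathcal E .
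\]
Translation of time multiplies them by positive numbers, and reversal exchanges them. We will use the condition
\begin{itemize}
\item[$(O)$] $\ip{a^+(\gamma)}{a^-(\gamma')}\ne0$ for all homoclinics $\gamma,\gamma'$.
\end{itemize}
When $\lambda$ is simple, $(O)$ only says that no homoclinic lies in the strong unstable manifold. In two degrees of freedom this is a condition on just two orbits.

We prove that there are infinitely many geometrically distinct homoclinics in each of the following situations.
\begin{enumerate}
\item In $\R^N\setminus\{q\}$, when all the products in $(O)$ are positive, and more generally when there is no closed chain of nonpositive products (Theorem \ref{t1}).
\item In $\R^N\setminus\{q\}$, for a $C^2$-generic $W$ with any prescribed Hessian for which $\lambda$ is multiple (Theorem \ref{t2}). This covers the classical equation $\ddot u-u+F'(u)=0$ with $F=o(|u|^2)$.
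\item On every closed surface, under $(O)$ alone (Theorem \ref{t3}), and therefore for a $C^\infty$-generic potential (Corollary \ref{c1}).
\item In $\R^N\setminus\{q\}$, under $(O)$ alone, when $W$ has a steep ridge along a closed surface through $0$ (Corollary \ref{c2}).
\end{enumerate}
No pinching is assumed, and in 1, 3 and 4 the homoclinics need not be transverse. We know of no earlier results of this kind for $\R^N\setminus\{q\}$ with $N\ge3$, or for the $2$-sphere. We do not settle the question for every $W$ satisfying $(H_1)$--$(H_4)$. When $\lambda$ is simple, even the generic case remains open outside the situations 1 and 4.

Section 1 uses geodesic loops at small positive energy and the sign rule of \cite{TS,BR} for passages near the equilibrium. In Section 2 we turn the ends of finitely many homoclinics into a narrow cone, which forces a further homoclinic to exist. Section 3 contains the main new argument. If there were only finitely many homoclinics on a closed surface, they would themselves carry a global surface of section. The unstable manifold branches onto itself after each return to the equilibrium, so its trace on this section would contain a wandering Jordan curve. Stokes' theorem forbids this.

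The section is built in the manner of Birkhoff \cite{Bi} and Fried \cite{Fr}. The last step is in the spirit of Colin, Hryniewicz and Rechtman \cite{CHR}, who use Birkhoff sections to find infinitely many Reeb chords of a Legendrian knot. Their theorem, and the sections for geodesic flows constructed in \cite{AM,CKMS}, concern regular energy levels, whereas ours contains the equilibrium.

\section{Infinitely many homoclinic solutions under an angle condition}
The action of a homoclinic is $I(\gamma)=\int(\frac12|\dot\gamma|^2-W(\gamma))\,dt=\int|\dot\gamma|^2dt$.

\begin{theorem}\label{t1}
Let $N\ge3$, let $W$ satisfy $(H_1)$--$(H_4)$, and let $W$ be $C^3$ near $0$.
\begin{itemize}
\item[(a)] If (HS) has only finitely many geometrically distinct homoclinics, then there are homoclinics $\gamma_1,\dots,\gamma_j,\gamma_{j+1}=\gamma_1$, $j\ge1$, with
\[
\ip{a^+(\gamma_i)}{a^-(\gamma_{i+1})}\le0\qquad(1\le i\le j).
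\]
\item[(b)] If $\ip{a^+(\gamma)}{a^-(\gamma')}>0$ for all homoclinics $\gamma,\gamma'$, then there are homoclinics of arbitrarily large action.
\end{itemize}
\end{theorem}

We need the following form of the sign rule (cf.\ \cite{TS,BR}). Its proof is given in the Appendix.

\begin{proposition}\label{pass}
Let $H$ be a $C^3$ function of $z=(x,p)$ with $H=\frac12|p|^2-\frac12|\Lambda x|^2+O(|z|^3)$. There are a closed neighborhood $\mathcal N$ of $0$ and a constant $C$ with the following properties.
\begin{itemize}
\item[(i)] Every orbit $z:[0,T]\to\mathcal N$ satisfies $|z(t)|\le C(e^{-\lambda t}+e^{-\lambda(T-t)})$.
\item[(ii)] If an orbit $z$ tends to $0$ as $t\to\pm\infty$, then $a^\pm(z)=\lim_{t\to\pm\infty}e^{\lambda|t|}x(t)$ exists and lies in $\mathcal E$.
\item[(iii)] Let $z_n:[0,T_n]\to\mathcal N$ be orbits of energy $E_n$, with $T_n\to\infty$. Suppose that $z_n(0)\to z^+(0)$ and $z_n(T_n)\to z^-(0)$ for orbits $z^\pm$. Then $z^\pm(t)\to0$ as $t\to\pm\infty$, and
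\[
e^{\lambda T_n}E_n\longrightarrow-2\lambda^2\ip{a^+(z^+)}{a^-(z^-)} .
\]
\end{itemize}
\end{proposition}

For $E\in[0,1]$ let $g_E=2(E-W)|du|^2$ be the Jacobi metric on $D=\R^N\setminus\{q\}$. By $(H_3)$ and $(H_4)$, the $g_0$-length of a curve bounds the variation of $U$ near $q$ and of $U_\infty$ near infinity. So curves from $0$ of bounded $g_0$-length stay in a compact subset of $D$. In particular, $g_E$ is a complete Riemannian metric for $E>0$.

\begin{lemma}\label{loops}
For every $L>0$ there is $L'$ such that, for every $E\in(0,1]$, (HS) has a solution $u:[0,T]\to D$ of energy $E$ with
\[
u(0)=u(T)=0,\qquad L\le\int_0^T|\dot u|^2dt\le L'.
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the space of $H^1$ loops $[0,1]\to D$ based at $0$. Since $D\simeq S^{N-1}$, there is a nonzero class in $H_{m(N-2)}(\Omega;\Z_2)$ for every $m\ge1$ (see \cite[\S17]{M}). Let $c_m(E)$ be the minimax of $(\int_0^1g_E(u',u'))^{1/2}$ over the cycles in this class. Then $c_m(E)\le c_m(1)$.

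Choose a smooth homotopy equivalence $\Phi:D\to S^{N-1}$ which is constant near $0$. On compact subsets of $D$ it is Lipschitz with respect to $g_0$. It therefore maps the loops with $\int g_E(u',u')\le L^2$ into a sublevel set, independent of $E$, of the energy on the loop space of the round sphere. That sublevel set has no homology in large degrees. Hence, for some $m$, we have $c_m(E)\ge L$ for all $E\in(0,1]$.

By completeness the Palais--Smale condition holds, so $c_m(E)$ is the length of a geodesic loop of $g_E$ at $0$. By Maupertuis' principle this loop can be parametrized as a solution of energy $E$, and its length is then $\int|\dot u|^2dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix a closed ball $B$ about $0$ such that $(u,\dot u)\in\mathcal N$ whenever $u\in B$ and the energy is small. Given $L$, let $u_n$ be the solutions of Lemma \ref{loops} with energies $E_n\downarrow0$. They lie in a compact subset of $D$.

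Suppose that $u_n(t_n)\notin B$. A subsequence of $u_n(t_n+\cdot)$ converges locally uniformly to a nonconstant solution $\gamma$ of energy zero. Such a solution cannot reach $0$ in finite time, so the limiting time interval is $\R$. Moreover $\int|\dot\gamma|^2\le L'$, and $|\dot\gamma|^2=-2W(\gamma)$ is uniformly continuous. Thus $\gamma$ is a homoclinic. Its action is at least the $g_0$-distance from $0$ to $\partial B$.

After passing to a subsequence, we may therefore choose a maximal finite family of such sequences $t_n^1<\dots<t_n^j$ with $t_n^{i+1}-t_n^i\to\infty$. Let $\gamma_1,\dots,\gamma_j$ be the limits. By maximality there is $\tau$ such that, for large $n$, $u_n(t)\in B$ whenever $|t-t_n^i|\ge\tau$ for all $i$. Since $E_n>0$, Proposition \ref{pass}(iii) gives
\begin{equation}\label{sign}
\ip{a^+(\gamma_i)}{a^-(\gamma_{i+1})}\le0\qquad(1\le i<j).
\end{equation}
Proposition \ref{pass}(i) gives
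\begin{equation}\label{len}
L\le I(\gamma_1)+\dots+I(\gamma_j)+C'(j+1),
\end{equation}
with $C'$ independent of $L$.

In case (a), \eqref{len} forces $j\to\infty$ as $L\to\infty$. Two of the $\gamma_i$ then agree up to translation, and \eqref{sign} provides the closed chain. In case (b), \eqref{sign} forces $j\le1$, and \eqref{len} gives $I(\gamma_1)\ge L-2C'$ for large $L$.
\end{proof}

\begin{remark}
The hypothesis in (b) can often be read off from $W$. Let $\lambda$ be simple, with unit eigenvector $e$, and suppose that $W=-\frac12|\Lambda u|^2$ on a half-space $\{\ip ue<\delta\}$, $\delta>0$. Elsewhere $W$ is subject only to $(H_1)$--$(H_4)$. Every homoclinic leaves the half-space at a first time $t_0$, and $\ip{\gamma(t)}e=\delta e^{\lambda(t-t_0)}$ for $t\le t_0$. So all ends are positive multiples of $e$. Similarly, (b) applies if $W=-\frac12|u|^2$ outside a closed set contained in the open cone $\{\ip ue>|u|/\sqrt2\}$.
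\end{remark}

\section{Infinitely many homoclinic solutions for generic potentials}
A homoclinic $\gamma$ is \emph{nondegenerate} if every decaying solution of $\ddot v+W''(\gamma)v=0$ is a multiple of $\dot\gamma$. Equivalently, the stable and unstable manifolds meet transversally along $\gamma$ in the zero energy level. Such a homoclinic persists under $C^2$-small perturbations of $W$. We begin with a standard lemma.

\begin{lemma}\label{nd}
Let a homoclinic $\gamma$ pass exactly once through a point $u_0$ near which $W$ is smooth. An arbitrarily $C^\infty$-small change of $W$, supported arbitrarily near $u_0$, keeps $\gamma$ as a solution and makes it nondegenerate.
\end{lemma}
\begin{proof}
Let $\psi$ be the squared distance to $\gamma(\R)$, multiplied by a nonnegative cutoff function supported near $u_0$. Replace $W$ by $W-\kappa\psi$. The linearized operator becomes $\mathcal L+\kappa\psi''(\gamma)$, where $\mathcal L=-d^2/dt^2-W''(\gamma)$ is self-adjoint and Fredholm. We have $\psi''(\gamma)\ge0$ and $\psi''(\gamma)\dot\gamma=0$.

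If $v\in\ker\mathcal L$ and $\int\psi''(\gamma)(v,v)=0$, then $v=f\dot\gamma$ on some interval. The quantity $\ip{\dot\gamma}{\dot v}-\ip{\ddot\gamma}v$ is constant, hence zero, and on that interval it equals $\dot f|\dot\gamma|^2$. So $v\in\R\dot\gamma$. The perturbation is thus positive definite on $\ker\mathcal L/\R\dot\gamma$, and the kernel reduces to $\R\dot\gamma$ for small $\kappa>0$.
\end{proof}

The next lemma rests on the scale invariance of the $C^2$ norm for functions vanishing to second order. A large rotation of the ends costs little if it is spread over many scales.

\begin{lemma}\label{turn}
Suppose that $\dim\mathcal E\ge2$ and that $W=-\frac12|\Lambda u|^2$ near $0$. Let $\gamma_1,\dots,\gamma_j$ be geometrically distinct nondegenerate homoclinics. There are potentials $\widetilde W$, arbitrarily $C^2$-close to $W$ and equal to $W$ outside an arbitrarily small spherical shell about $0$, which have $j$ geometrically distinct nondegenerate homoclinics whose $2j$ ends are nonzero and have pairwise positive inner products.
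\end{lemma}
\begin{proof}
Take $r$ so small that $W$ is quadratic on the ball $B_{2r}$, and each $\gamma_i$ meets this ball only in its two tails. Choose a unit vector $e\in\mathcal E$ which is not parallel to any nonzero end. Let $\chi\ge0$ be smooth, with support in $(-1,0)$ and integral $1$. For a constant $K$ to be chosen and small $\eps>0$, put
\[
S(u)=\tfrac12\ip{\Lambda u}u+\eps K\,\chi\big(\eps\log(|u|/r)\big)\,|u|\,\ip ue .
\]
Let $\widetilde W=-\frac12|\nabla S|^2$ in $B_r$ and $\widetilde W=W$ elsewhere. For $k\le3$, the $k$th derivatives of the second term of $S$ are $O(\eps|u|^{2-k})$. Hence $\|\widetilde W-W\|_{C^2}=O(\eps)$ for fixed $K$.

The local unstable and stable manifolds of the new system are the graphs of $\pm\nabla S$, and near $\partial B_r$ they agree with the old ones. So each $\gamma_i$ persists, is unchanged outside $B_r$, and remains nondegenerate.

Each tail, traversed towards $0$, now solves
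\[
u'=-\nabla S(u)=-\Lambda u-\beta u-\eps K\chi\,|u|\,e,
\]
where $\beta=O(\eps)$ is a scalar function. Write the component of $u$ in $\mathcal E$ as $-\alpha e+v$ with $v\perp e$. Then
\[
\alpha'=-(\lambda+\beta)\alpha+\eps K\chi|u|,\qquad v'=-(\lambda+\beta)v .
\]
If the old end was zero, then $v\equiv0$ and $\alpha$ becomes positive. Otherwise $v\ne0$, and
\[
(\alpha/|v|)'=\eps K\chi\,|u|/|v|\ge\eps K\chi .
\]
For small $\eps$, the argument of $\chi$ decreases to $-\infty$ with speed at most $2\eps\|\Lambda\|$. So $\alpha/|v|$ increases by at least $K/(2\|\Lambda\|)$ across the shell. Its initial value depends only on the old end, and we fix $K$ so that the final value exceeds $1$ for every tail.

Beyond the shell the direction of $-\alpha e+v$ is constant, and it is the direction of the new end. All new ends therefore make an angle less than $\pi/4$ with $-e$.
\end{proof}

Fix $W$ satisfying $(H_1)$--$(H_4)$, and $0<\rho<|q|$. Consider the Banach space of $C^2$ functions $h$ supported in $\{|u|\le\rho\}$ with $h(0)=0$, $h'(0)=0$ and $h''(0)=0$. Let $\mathcal X$ be its open subset defined by $W+h<0$ away from the origin. For $h\in\mathcal X$, the potential $W+h$ again satisfies $(H_1)$--$(H_4)$.

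\begin{theorem}\label{t2}
Let $N\ge3$, and suppose that the smallest eigenvalue of $-W''(0)$ is multiple. For all $h$ in a dense $G_\delta$ subset of $\mathcal X$, the system with potential $W+h$ has infinitely many geometrically distinct nondegenerate homoclinics.
\end{theorem}
\begin{proof}
Let $\mathcal O_j$ be the open set of $h\in\mathcal X$ for which there are at least $j$ such homoclinics. By Baire's theorem it suffices to show that every $\mathcal O_j$ is dense. We use induction, starting from $\mathcal O_0=\mathcal X$.

Let $h\in\mathcal O_j$. Cutting off the Taylor remainder in a small ball is a $C^2$-small change, so we may assume that $W+h$ is quadratic near $0$. Apply Lemma \ref{turn}. The resulting $j$ homoclinics and their reverses contain no closed chain as in Theorem \ref{t1}(a). Hence there is another homoclinic $\gamma$, geometrically distinct from them.

Close to $0$, the tails of these $j+1$ homoclinics are distinct orbits of $\dot u=\Lambda u$. So we can apply Lemma \ref{nd} to $\gamma$ without affecting the other $j$. This gives an element of $\mathcal O_{j+1}$ arbitrarily close to $h$.
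\end{proof}

The perturbation in Lemma \ref{turn} is not small in $C^3$, so this proof is tied to the topology of $(H_1)$. The argument of the next section involves no perturbation of the given system.

\section{Infinitely many homoclinic solutions on closed surfaces}
Let $M$ be a closed connected surface, orientable or not. With a view to Corollary \ref{c2}, we allow smooth Hamiltonians on $T^*M$ more general than $\frac12|p|^2+W(x)$:
\begin{itemize}
\item[$(S)$] $H(x,-p)=H(x,p)$, $H_{pp}>0$, and $\{H\le0\}$ is compact. The function $H(\cdot,0)$ has a nondegenerate maximum with value $0$ at a point $o$, and is negative elsewhere.
\end{itemize}
Only the values of $H$ near $\{H\le0\}$ matter, and finitely many derivatives suffice ($C^8$ is ample). In suitable coordinates at $o$, $H$ has the form required in Proposition \ref{pass}. So the ends of homoclinics to $(o,0)$ and condition $(O)$ are defined as before.

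\begin{theorem}\label{t3}
If $(S)$ and $(O)$ hold, then there are infinitely many geometrically distinct homoclinics to $(o,0)$.
\end{theorem}

Until the end of the proof we assume that there are only finitely many. Let $Y=\{H=0\}\setminus\{(o,0)\}$. The orbits in $Y$ project to the geodesics of the reversible Finsler metric
\[
F(x,v)=\max\{p\cdot v:\ H(x,p)\le0\}
\]
on $M\setminus\{o\}$, and length equals the action $\int p\,dx$. Over a point $x\ne o$, each tangent line is the direction of motion of exactly two points $(x,\pm p)$ of $Y$. So two geodesics which are tangent somewhere coincide, up to orientation.

Let $\Gamma\subset M$ be the union of $o$ and the projections of all homoclinics. Choose a small closed coordinate disc $B=\{|x|\le r\}$ about $o$, over which $\{H=0\}$ lies in $\mathcal N$. We may arrange the following.
\begin{itemize}
\item Along orbits of $Y$ over $B$ we have $\frac{d^2}{dt^2}|x|^2>0$.
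\item The local unstable and stable manifolds are graphs of $\pm dS$ over $B$. Their orbits project to one and the same family of disjoint curves from $o$ to $\partial B$.
\item Each homoclinic meets $B$ only in its two tails.
\end{itemize}
Distinct branches of $\Gamma$ cross transversally, and only outside $B$. So $\Gamma$ is a finite graph of finite length. A geodesic which is not homoclinic is transverse to every branch of $\Gamma$ that it meets.

Our first aim is to show that no geodesic can avoid $\Gamma$.

\begin{lemma}\label{cpt}
Let $H_n\to H$ in $C^1$ near $\{H\le0\}$. Let $z_n$ be orbits in $\{H_n=0\}$ of action at most $L$, each either homoclinic to $(o,0)$ or a segment with both endpoints over $o$. Then every limit of points of the $z_n$ is $(o,0)$ or lies on a homoclinic of $H$ of action at most $L$.
\end{lemma}
\begin{proof}
Suppose that $z_n(0)\to z(0)\in Y$. The vector fields converge uniformly, so $z_n$ converges locally uniformly to the orbit $z$ of $H$. The endpoints of $z_n$, if any, tend to $(o,0)$, which $z$ does not reach in finite time. So the limiting time interval is $\R$, and $\int_\R p\cdot H_p\,dt\le L$ along $z$. The integrand is uniformly continuous, and on $\{H=0\}$ it is positive except at $(o,0)$. Hence $z$ is homoclinic.
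\end{proof}

Call a nonempty compact set $Z\subset M\setminus\{o\}$ an \emph{obstacle} for a metric if each point of $Z$ is interior to a geodesic arc contained in $Z$. The next lemma uses Birkhoff's shortening process \cite{Bi} and the convexity of the complement of an obstacle (cf.\ \cite[\S2]{CKMS}).

\begin{lemma}\label{obst}
Fix a Riemannian norm on $M$. There is $L$ with the following property. If $F'$ is a reversible Finsler metric on $M$ bounded above by this norm, and $Z$ is an obstacle for $F'$, then some $F'$-geodesic loop at $o$ of length at most $L$ meets $Z$.
\end{lemma}
\begin{proof}
The surface $M$ is obtained from a wedge of loops $\alpha_1,\dots,\alpha_g$ at $o$, $g\ge0$, by attaching a disc along a word $w(\alpha)$. The disc is swept out by a path of loops from the constant loop to $w(\alpha)$. Parametrize all loops on $[0,1]$. Take the $\alpha_i$ to be $L_0$-Lipschitz, and the loops of the path to be $L$-Lipschitz, where $L$ is at least $L_0$ times the length of the word. Put $X=M\setminus Z$, and suppose that all geodesic loops at $o$ of length at most $L$ lie in $X$.

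If a short arc lies in $X$, then so does its \emph{chord}, the minimizing geodesic between its endpoints. Indeed, move the second endpoint along the arc, and consider the first chord which meets $Z$. It does so at interior points. A transverse intersection with an arc of $Z$ would be shared by earlier chords, so all the intersections are tangential. They then form an open and closed subset of the chord, which is impossible.

Let $P$ be the compact space of loops at $o$ which are $L$-Lipschitz for $F'$. Put $t_i=i/2m$ with $m$ large. Define a continuous map $\beta:P\to P$ as follows. First replace the arcs over the intervals $[t_{2i},t_{2i+2}]$ by their chords, with constant speed. Then do the same over the intervals $[t_{2i-1},t_{2i+1}]$. By performing the replacements gradually, we obtain a homotopy in $P$ from the identity to $\beta$. It preserves the open set $P_X$ of loops lying in $X$.

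The continuous function $\sum_i d(\gamma(t_i),\gamma(t_{i+1}))^2$ does not increase under $\beta$. It decreases unless $\beta\gamma$ is a geodesic loop, possibly constant. So every sequence $(\beta^k\gamma)$ accumulates at a geodesic loop, and hence enters $P_X$. By compactness, $\beta^k(P)\subset P_X$ for some $k$. The same holds with $L_0$ in place of $L$.

First deform the $\alpha_i$, through $L_0$-Lipschitz loops, to loops $\alpha_i'$ in $X$. This extends our path of loops, within $P$, to a path ending at $w(\alpha')$. Then deform the extended path into $P_X$. Its endpoints stay in $P_X$ during this deformation. It follows that the identity of $M$ is homotopic to a map into $X$. Such a map is not onto and has degree $0$ modulo $2$, a contradiction.
\end{proof}

\begin{lemma}\label{barrier}
Every orbit in $Y$ which does not tend to $(o,0)$ as $t\to+\infty$ meets $\Gamma$ at arbitrarily large times.
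\end{lemma}
\begin{proof}
Suppose that the projection $c$ of such an orbit avoids $\Gamma$ for $t\ge0$. Its closure may contain $o$, so we cannot use its limit set as an obstacle. We construct one from a finite piece of $c$ instead.

\emph{Step 1: a limit geodesic disjoint from $\Gamma$.}
The $\omega$-limit set contains an orbit of $Y$ which is not homoclinic. This is clear if it does not contain $(o,0)$. Otherwise the orbit makes arbitrarily long passages over $B$, and each is finite by Proposition \ref{pass}(i). By Proposition \ref{pass}(iii), the limit set then contains a stable orbit $z^+$ and an unstable orbit $z^-$ with $\ip{a^+(z^+)}{a^-(z^-)}=0$. By $(O)$, one of them is not homoclinic.

Let $c_*$ be the projection of such an orbit. It is disjoint from $\Gamma$, because a transverse crossing would be inherited by $c$.

\emph{Step 2: closing up a piece of $c$.}
Around two points of $c_*$ choose closed boxes $Q_1,Q_2$, disjoint from $\Gamma$ and from each other. They have coordinates $|s|,|y|\le2\delta$, in which an arc of $c_*$ is the $s$-axis. Let $s$ decrease along $c_*$ in $Q_1$ and increase in $Q_2$. Geodesics $C^1$-close to the axis are graphs of solutions of an equation $y''=G(s,y,y')$.

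Given $\eta>0$, the curve $c$ crosses each box infinitely often as a graph which is $\eta$-close to the axis in $C^1$. Choose $0<t_1<t_2$ so that $c(t_i)$ is the point $s=0$ of such a graph in $Q_i$, and so that $Z_0=c([t_1,t_2])$ contains a further such graph in each box. We prolong $Z_0$ beyond $c(t_2)$ until it meets itself. The other end is treated in the same way in $Q_1$.

Let $Z'=c([t_1,t_2-\tau])$ with $\tau>0$ small. Let $\chi$ be smooth, positive on $(\delta/3,2\delta/3)$ and zero elsewhere. Let $y_\kappa$ solve
\[
y''=G(s,y,y')+\kappa\chi(s),\qquad0\le s\le\delta,
\]
with the initial data of $c$ at $t_2$. If the graph of $y_0$ meets $Z'$, take $\kappa=0$. Otherwise the further graph lies on one side of it, say above. For small $\delta$, the variational equation gives $\partial_\kappa y_\kappa(s)>0$ for $s>\delta/3$, with a positive lower bound at $s=\delta$ independent of $\eta$. So there is a least $\kappa>0$ for which the graph of $y_\kappa$ meets $Z'$, and $\kappa=O(\eta)$.

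In this second case the graph does not meet $Z'$ over $[0,2\delta/3]$. Over $[0,\delta/3]$ it coincides with the graph of $y_0$. Suppose that an arc of $Z'$ meets it at $s_0\in(\delta/3,2\delta/3]$. This arc avoids the graphs with smaller parameter, so near $s_0$ it is the graph of a solution $\tilde y\ge y_\kappa$ of the geodesic equation. The function $w=\tilde y-y_\kappa\ge0$ vanishes at $s_0$ and satisfies a linear equation
\[
w''+b_1w'+b_0w=-\kappa\chi\le0 .
\]
By the strong maximum principle $w\equiv0$ near $s_0$. Hence $\chi\equiv0$ near $s_0$, which is false.

Attach to $Z_0$ the graph of $y_\kappa$, up to its first point on $Z'$. We now make this graph a geodesic. Put $\ell(s,y,y')=F((s,y),(1,y'))$, and let $\varphi$ be a function vanishing on the graph. Along the graph, the Euler--Lagrange equation of $e^\varphi\ell$ reads $\ell_{y'y'}(y''-G)=\ell\,\varphi_y$. It is satisfied if
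\[
\varphi=\kappa\chi(s)\,\frac{\ell_{y'y'}}{\ell}(s,y_\kappa,y_\kappa')\;(y-y_\kappa)\;\zeta\Big(\frac{y-y_\kappa}{\rho}\Big),
\]
where $\zeta$ is a cutoff function equal to $1$ near $0$. For small $\rho$ the support of $\varphi$ misses $Z_0$, and $\|\varphi\|_{C^1}=O(\eta)$ uniformly in $\rho$.

Doing this in both boxes, we obtain a function $\varphi$ supported in $Q_1\cup Q_2$ and an obstacle $Z$ for $e^\varphi F$ with $Z\cap\Gamma=\emptyset$.

\emph{Step 3: the contradiction.}
Fix a Riemannian norm larger than $2F$, and let $L$ be given by Lemma \ref{obst}. The metric $e^\varphi F$ belongs to the Hamiltonian $H^\varphi(x,p)=H(x,e^{-\varphi}p)$, which tends to $H$ in $C^1$ as $\eta\to0$. By Lemma \ref{cpt}, we can fix $\eta$ so that all homoclinics of $H^\varphi$ of action at most $L$ avoid $Q_1\cup Q_2$. They are then homoclinics of $H$, and project into $\Gamma$.

Next choose a smooth function $\psi\ge0$ on $M$, with $\psi(o)>0$ and support disjoint from $Z$. For small $\eps>0$, the zero level of $H^\varphi-\eps\psi$ defines a reversible Finsler metric on all of $M$. It is bounded by our norm, and $Z$ is an obstacle for it. Apply Lemma \ref{cpt} with $H^\varphi$ in place of $H$. As $\eps\to0$, the geodesic loops at $o$ of length at most $L$ accumulate only on $\Gamma$, so they eventually miss $Z$. This contradicts Lemma \ref{obst}.
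\end{proof}

In particular $\Gamma\ne\{o\}$. We now construct the surface of section. Let $Y'$ be the open set obtained from $Y$ by removing the homoclinic orbits. A \emph{crossing} is a pair $(z,i)$, where $z\in Y'$ lies over a point through which $m\ge1$ branches of $\Gamma$ pass, and $1\le i\le m$. Let $\Sigma$ be the set of crossings. Order the crossings of an orbit first by time and then by the index $i$. Let $R$ send a crossing to the next one, when there is one.

\begin{lemma}\label{section}
$\Sigma$ is a smooth surface of finite topological type, on which $dp\wedge dx$ induces an area form with finite total area. The map $R$ is a diffeomorphism between open subsets of $\Sigma$. For smooth closed curves $C$ in $\Sigma$, the action $\mathcal A(C)=\int_Cp\,dx$ satisfies Stokes' formula, and $\mathcal A(RC)=\mathcal A(C)$ whenever $R$ is defined on $C$.
\end{lemma}
\begin{proof}
Given a crossing $(z,i)$, take a small disc $\Delta\subset Y'$ through $z$, transverse to the flow. During a short time interval, the orbit of each point of $\Delta$ meets each of the $m$ branches once, so it has exactly $m$ crossings. Assigning to the point its $i$th crossing defines a chart $\Delta\to\Sigma$. The $m$ charts at $z$ have disjoint images, so $\Sigma$ is Hausdorff.

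The transition maps, and the local expressions of $R$, are obtained by following the flow from one transverse disc to another. They are therefore smooth and preserve $dp\wedge dx$. The map $(z,i)\mapsto z$ is locally Lipschitz. In a chart, the pullback of $p\,dx$ under this map is $p\,dx|_\Delta$ plus the differential of a Lipschitz function, namely the action from $\Delta$ to the crossing. This gives Stokes' formula. In the same way, $R$ changes this form by the differential of the action between consecutive crossings. So $R$ preserves $\mathcal A$.

Take the vertices of $\Gamma$ to be $o$ and the multiple points. Over each open edge, $\Sigma$ consists of two open rectangles. Coordinates on each are the arclength $s$ along the edge and $p\cdot\partial_s\in(-1,1)$, so its area is twice the length of the edge. Over the multiple points, $\Sigma$ consists of finitely many properly embedded open arcs. Thus the total area is finite, and removing finitely many arcs leaves finitely many discs. Hence $\Sigma$ has finitely generated homology, that is, finite type.
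\end{proof}

\begin{lemma}\label{wander}
Let $C\subset\Sigma$ be a Jordan curve on which all positive iterates of $R$ are defined, and let $k\ge1$. Then the curves $R^{jk}C$, $j\ge0$, are not pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that they are. If one of them bounds a disc, rename it $C$ and let $a>0$ be the area of the disc.

Fix a large $m$. The curve $C$ has an annular neighborhood on which the maps $R^{jk}$, $0\le j<m$, are defined and have disjoint images. In it choose a smooth oriented Jordan curve $C'$ isotopic to $C$. If $C$ bounds a disc, let $C'$ bound a larger one. The curves $C_j=R^{jk}C'$, $0\le j<m$, are disjoint and have the same action.

Consider those $C_j$ which do not bound discs. No three of them are isotopic. Otherwise two would be isotopic as oriented curves, and by Stokes' formula they would bound an annulus of area zero. Since $\Sigma$ has finite type, the number of these curves is at most a constant $b$ depending only on $\Sigma$.

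If $m>b$, some $C_j$ bounds a disc, so we are in the case where $a$ is defined. At least $m-b$ of the $C_j$ bound discs, all of the same area $|\mathcal A(C')|\ge a$. Discs of equal area with disjoint boundaries are not nested. Nor can two of them cover a sphere, since by Stokes' formula $\Sigma$ has no closed component. So these discs are disjoint, and $(m-b)a\le\operatorname{area}(\Sigma)$. This fails for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The unstable orbits are parametrized by the points $\omega\in\partial B$ at which they first leave $B$. The homoclinic ones correspond to $\omega\in\Gamma$. Thus the others are parametrized by $A=\partial B\setminus\Gamma$, a union of $n\ge1$ open arcs.

For $\omega\in A$ and $k\ge1$, let $f_k(\omega)\in\Sigma$ be the $k$th crossing of the corresponding orbit. It exists by Lemma \ref{barrier}. Each $f_k$ is continuous, $f_{k+1}=R\circ f_k$, and the map $(\omega,k)\mapsto f_k(\omega)$ is injective.

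Let $e$ be one of the $2n$ extremities of the arcs of $A$, and let $\gamma$ be the homoclinic at $e$. As $\omega$ tends to $e$ within its arc, the orbit of $\omega$ follows $\gamma$ back into $B$. It stays there for a finite time which tends to infinity, and leaves transversally at a point $z(\omega)\in Y$ depending continuously on $\omega$. By Proposition \ref{pass}(iii), every limit point of $z(\omega)$ lies on a local unstable orbit $z^-$ with
\[
\ip{a^+(\gamma)}{a^-(z^-)}=0 .
\]
By $(O)$ we have $a^+(\gamma)\ne0$, and exactly two unstable orbits satisfy this equation. If $\lambda$ is simple, they are the two strong unstable orbits. If $\lambda$ is double, the flow on the local unstable manifold is $C^1$-conjugate to $\dot x=\lambda x$, and orbits correspond bijectively to directions of $a^-$.

The set of limit points is connected, so $z(\omega)$ converges. The limit lies on the unstable orbit of some $\omega_e\in\partial B$, and $\omega_e\in A$ by $(O)$. For $\omega$ near $e$, the point $z(\omega)$ is therefore not over $\Gamma$. The number of crossings which precede $z(\omega)$ is then locally constant, hence equal to a constant $\nu_e\ge0$. We conclude that
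\begin{equation}\label{attach}
f_{k+\nu_e}(\omega)\longrightarrow f_k(\omega_e)\quad\text{in }\Sigma\quad\text{as }\omega\to e,\qquad\text{for all }k\ge1 .
\end{equation}

Let $\bar A$ be the disjoint union of the $n$ closed arcs. Form a graph $\widetilde G$ from $\bar A\times\Z$ by identifying $(e,k+\nu_e)$ with $(\omega_e,k)$, for all $e$ and $k$. As a set, $\widetilde G=A\times\Z$. The shift in $k$ makes $\widetilde G$ a regular $\Z$-covering of a finite graph $G$. This graph is obtained from $n$ closed arcs by attaching their $2n$ extremities to interior points. Its Euler characteristic is $n-2n<0$, so some component of $G$ has a free fundamental group of rank at least two. Such a group does not inject into $\Z$. Hence $\widetilde G$ contains an embedded circle.

Shift this circle so that it lies in levels $k>\max_e\nu_e$. By \eqref{attach}, the injective map $(\omega,k)\mapsto f_k(\omega)$ is continuous on it. Its image is a Jordan curve $C\subset\Sigma$ on which all positive iterates of $R$ are defined. The circle involves only finitely many levels, and $R$ raises the level by one. So for large $k$ the curves $R^{jk}C$ are pairwise disjoint, contrary to Lemma \ref{wander}.
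\end{proof}

\begin{remark}
Compactness of $M$ is needed. In the punctured plane, write $u-q=-q\,e^{s+i\theta}$ and take $W=-(1-\cos\theta+s^2)/|u-q|^2$. After a change of time, the zero energy orbits solve $s''=2s$, $\theta''=\sin\theta$. Conditions $(H_1)$--$(H_4)$ and $(O)$ hold, and there is exactly one homoclinic up to translation and reversal.
\end{remark}

\begin{corollary}\label{c1}
Let $M$ be a closed connected Riemannian surface. For all $W$ in a residual subset of $C^\infty(M)$, the system with Hamiltonian $\frac12|p|^2+W(x)$ has infinitely many geometrically distinct homoclinics to the maximum of $W$.
\end{corollary}
\begin{proof}
For $W$ in an open dense set, the maximum is unique and nondegenerate, and the two exponents are distinct. Locally in $W$, we may choose the disc $B$, the local stable manifold over it, and the two strong unstable orbits (started on $\partial B$) to vary continuously. The set of $W$ for which a given one of these orbits lies in the local stable manifold at time $k$ is closed. By Theorem \ref{t3}, it suffices to show that this set has empty interior for every integer $k$.

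Suppose that the strong unstable orbit $\gamma$ is homoclinic. By Lemma \ref{nd}, whose proof applies on $M$, we may assume that it is nondegenerate. The other unstable orbits close to $\gamma$ are then not in the local stable manifold by time $k+1$.

Over $B$ we have $W=\max W-\frac12|dS|^2$. Replace $S$ in this formula by $S+\eps\psi$. Here $\psi$ is supported in a small disc about a point of the outgoing tail, to which $\gamma$ does not return, and is chosen to displace that gradient line sideways. The new strong unstable orbit leaves the disc along a neighboring orbit of the old unstable manifold. For small $\eps\neq0$ it is therefore not in the local stable manifold at time $k$.
\end{proof}

Finally we return to (HS). The following result allows the homoclinics to reach the origin from opposite sides, which is the case left open by Theorem \ref{t1}. An example in $\R^3$ is a ridge along the sphere $|u-q|=|q|$.

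\begin{corollary}\label{c2}
Let $N\ge3$, and let $W$ be smooth and satisfy $(H_1)$--$(H_4)$. Let $M\subset\R^N\setminus\{q\}$ be a smooth closed connected surface through $0$. Let $f\ge0$ be a smooth function on $\R^N$ equal to $\operatorname{dist}(\cdot,M)^2$ near $M$. There is $K_0$ such that, for every $K\ge K_0$, the system with potential $W-\frac K2f$ either violates $(O)$ or has infinitely many geometrically distinct homoclinics.
\end{corollary}
\begin{proof}
Put $\eps=K^{-1/2}$. Near $M$ write $u=x+\eps y$ and $\dot u=p+v$, with $x\in M$, $p\in T_xM$, and $y,v$ normal to $M$ at $x$. The equations take the slow--fast form
\[
\eps\dot y=v+O(\eps),\qquad\eps\dot v=y+O(\eps),\qquad(\dot x,\dot p)=O(1).
\]
The critical manifold $\{y=v=0\}$ is normally hyperbolic. The energy is $H_0(x,p)+\frac12(|v|^2-|y|^2)+O(\eps)$, where $H_0=\frac12|p|^2+W(x)$.

Fix a large $r$. By Fenichel's theorem \cite{Fe}, for small $\eps$ there is a locally invariant graph $(y,v)=\Psi_\eps(x,p)$ over $\{H_0\le3\}$, with $\Psi_\eps\to0$ in $C^r$. It contains every complete orbit which stays in $\{H_0\le2,\ |y|+|v|\le\rho\}$, for a fixed $\rho>0$. By conservation of energy, the part of the graph with energy at most $1$ is invariant. It is thus exactly the union of these orbits of energy at most $1$. In particular it contains the equilibrium, and it is invariant under the reversal $\dot u\mapsto-\dot u$.

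On this part, $\dot u\cdot du$ is a small perturbation of $p\,dx$, and both forms are odd under the reversal. Moser's argument, applied to their linear interpolation, gives a change of variables close to the identity which commutes with the reversal and makes the symplectic form standard. The energy becomes an even Hamiltonian $H$, which is $C^{r-2}$-close to $H_0$ near $\{H_0\le0\}$. The zero section consists of the fixed points of the reversal, where $\dot u=0$. So $H$ is negative there, except at the equilibrium. Thus $H$ satisfies $(S)$.

The exponents of $H$ are the two smallest exponents of the full system. The number $-2\lambda^2\ip{a^+(z^+)}{a^-(z^-)}$ is the value of the quadratic part of the energy at the vector
\[
\lim_{t\to+\infty}e^{\lambda t}z^+(t)+\lim_{t\to-\infty}e^{-\lambda t}z^-(t).
\]
It is therefore the same for both systems. Hence $(O)$ passes to $H$, and Theorem \ref{t3} applies.
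\end{proof}

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{pass}]
Put $\xi=\frac12(x-\Lambda^{-1}p)$ and $\eta=\frac12(x+\Lambda^{-1}p)$. Then
\[
\dot\xi=-\Lambda\xi+g_1(z),\qquad\dot\eta=\Lambda\eta+g_2(z),\qquad H=-2\ip{\Lambda\xi}{\Lambda\eta}+O(|z|^3),
\]
with $g_i=O(|z|^2)$. Let $\mathcal N=\{|z|\le r\}$ with $r$ small.

(i) Integrating $\xi$ forward from $0$ and $\eta$ backward from $T$, we get
\begin{equation}\label{voc}
|z(t)|\le Cr\big(e^{-\lambda t}+e^{-\lambda(T-t)}\big)+C\int_0^Te^{-\lambda|t-s|}|z(s)|^2ds .
\end{equation}
Let $\mu=3\lambda/4$, and let $m$ be the maximum of $|z(t)|/(e^{-\mu t}+e^{-\mu(T-t)})$ on $[0,T]$. Since $|z|^2\le r|z|$, \eqref{voc} gives $m\le Cr+C'rm$, with constants independent of $T$. So $m\le1$ for small $r$. As $2\mu>\lambda$, inserting this bound in \eqref{voc} proves (i).

(ii) Let $z$ stay in $\mathcal N$ for $t\ge0$. Letting $T\to\infty$ in (i) gives $|z(t)|\le Ce^{-\lambda t}$, and hence $\eta(t)=O(e^{-2\lambda t})$. Also
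\begin{equation}\label{lead}
e^{\lambda t}\xi(t)=e^{(\lambda-\Lambda)t}\xi(0)+\int_0^te^{(\lambda-\Lambda)(t-s)}e^{\lambda s}g_1(z(s))\,ds .
\end{equation}
The integrand is $O(e^{-\lambda s})$, and $e^{(\lambda-\Lambda)t}$ converges to the orthogonal projection $P$ onto $\mathcal E$. By dominated convergence,
\[
a^+(z)=P\Big(\xi(0)+\int_0^\infty e^{\lambda s}g_1(z(s))\,ds\Big).
\]
The case $t\to-\infty$ is symmetric.

(iii) By (i), $z^\pm(t)\to0$ as $t\to\pm\infty$. Apply \eqref{lead} to $z_n$ at $t=T_n/2$. By (i) the integrand is again $O(e^{-\lambda s})$, uniformly in $n$. Therefore
\[
e^{\lambda T_n/2}\xi_n(T_n/2)\to a^+(z^+),\qquad\text{and likewise}\qquad e^{\lambda T_n/2}\eta_n(T_n/2)\to a^-(z^-).
\]
Evaluating $H$ at $z_n(T_n/2)$ gives $e^{\lambda T_n}E_n\to-2\lambda^2\ip{a^+(z^+)}{a^-(z^-)}$.
\end{proof}

\end{document}
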